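# Ejecting a horseshoe by a saddle-node bifurcation: a short proof of the Bonatti–Shinohara theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonatti and Shinohara proved that a circuit of $\varepsilon$-flexible periodic orbits can be ejected from a partially hyperbolic chain recurrence class by a $C^1$ perturbation of size $2\varepsilon$. They deduced that a certain condition on such classes is viral. We give a short proof of both theorems and improve $2\varepsilon$ to $\varepsilon$. We move the circuit to the edge of the ambient attractor, and then create a copy of it just outside by a one-dimensional bifurcation.

## 1. Introduction

### Definitions

We use the notions of [BS]. Let $M$ be a closed Riemannian 3-manifold, $d$ the $C^1$ distance, and $f\in\mathrm{Diff}^1(M)$.

An *attracting region* is a compact set $A$ with $f(A)\subset\operatorname{int}A$. A *repelling region* $R$ is an attracting region for $f^{-1}$. A set $A\cap R$ is called *filtrating*. It contains every chain recurrence class that it meets.

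A *rectangle* is a $C^1$-embedded cylinder $\mathbb D^2\times[0,1]$. It has a *side* and two *lids*. A subrectangle is *vertical* if it misses the side and has one lid in each lid. A *filtrating Markov partition* is a filtrating set $\mathbf R=A\cap R$ which is a finite disjoint union of rectangles, such that:

- the sides lie in $\partial A$ and the lids in $\partial R$;
- for any rectangles $C,C'$, the set $f(C)\cap C'$ consists of finitely many vertical subrectangles of $C'$;
- $\mathbf R$ carries a strictly invariant, expanded cone field $\mathcal C$ which is *vertical*: in some parametrization of each rectangle, it contains the $[0,1]$ direction and meets the horizontal planes only at $0$.

The partition is *$\alpha$-robust* if $\mathcal C$ remains strictly invariant and expanded for all maps $\alpha$-close to $f$. It is *c-transitive* if the graph with an edge $C\to C'$ whenever $f(C)\cap C'\ne\emptyset$ is strongly connected.

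Consider a hyperbolic periodic orbit of stable index 2 in $\mathbf R$. It has a *large stable manifold* if, for each of its points $a$, the component $W_a$ of $W^s(a)\cap\mathbf R$ containing $a$ is a disc with boundary in a side. It is *$\varepsilon$-flexible* if there is a continuous path $(B_t)_{t\in[-1,1]}$ of linear cocycles on $E^s$, of diameter less than $\varepsilon$, with $B_0=Df|E^s$, whose return map

- is a contracting homothety for $t=-1$;
- has two distinct eigenvalues in $(0,1)$ for $|t|<1$;
- has one eigenvalue in $(0,1)$ and one equal to $1$ for $t=1$.

A *circuit* is a finite union of hyperbolic periodic orbits and transverse homoclinic or heteroclinic *connecting orbits*, forming a strongly connected graph. Two circuits are *$\delta$-similar* if they are conjugate by a homeomorphism moving points by less than $\delta$.

The chain recurrence class $C(p)$ satisfies *condition $(\ell)$* if:

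- $p$ has a large stable manifold in a filtrating Markov partition;
- $p$ is homoclinically related to a saddle with non-real stable eigenvalues;
- $p$ lies in a basic set that forms a $C^1$-robust heterodimensional cycle with a basic set of stable index 1.

### Results

**Theorem 1 (expulsion).** *Let $\mathbf R$ be an $\alpha$-robust filtrating Markov partition of $f$, and let $\varepsilon<\alpha$. Let $S\subset\mathbf R$ be a circuit whose periodic orbits are $\varepsilon$-flexible and have large stable manifolds. For every $\delta>0$ and every neighbourhood $\mathcal N$ of $S$ there are:*

- *a diffeomorphism $g$ with $d(f,g)<\varepsilon$, equal to $f$ outside $\mathcal N$;*
- *a circuit $S_g$ of $g$, $\delta$-similar to $S$ and with the same periodic points;*
- *a c-transitive, $(\alpha-\varepsilon)$-robust filtrating Markov partition $\mathbf R'$ of $g$ with $S_g\subset\mathbf R'\subset\mathcal N$.*

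*The periodic orbits of $S_g$ are $\varepsilon$-flexible and have large stable manifolds in $\mathbf R'$.*

Choosing $\mathcal N$ away from a periodic orbit $\mathcal O(p)\not\subset S$ ejects the circuit from $C(p)$.

**Theorem 2 (virality).** *Condition $(\ell)$ is $C^1$-robust. Moreover, let $C(p;f)$ satisfy $(\ell)$, and let $V$ be a neighbourhood of it. Then there is $g$ arbitrarily $C^1$-close to $f$ with a class $C(q;g)\subset V$ that satisfies $(\ell)$ and differs from $C(p;g)$.*

**Corollary 3.** *In an open set of diffeomorphisms having a class that satisfies $(\ell)$, a generic diffeomorphism has uncountably many aperiodic classes.*

### Earlier work and what is new

Viral properties were introduced by Bonatti [Bo], and examples without domination were given in [BCDG]. Bonatti and Shinohara introduced flexible points in [BS1] and ejected a single periodic orbit in [BS2]. Their Theorems 1.1–1.3 in [BS] are our Theorem 2, the existence part of Corollary 3, and Theorem 1 with $2\varepsilon$ as the size of the perturbation and the loss of robustness. I know of no other proof of these results.

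The proof in [BS] passes to affine Markov partitions and then to iterated function systems. It constructs invariant curves through the circuit by making strong stable manifolds coincide with their own returns. To make these curves normally almost neutral, the coincidence must occur at arbitrarily large depth. This requires "prepared families", a quantitative fragmentation lemma, and a bound on the cost that is uniform in the depth.

The new contribution is a proof that needs none of this, together with the constant $\varepsilon$. It has two parts.

1. Two applications of the disc theorem put the attractor $\bigcap_n f^n(A)$ in a quadrant $\{x,y\ge0\}$ near each periodic point, with the connecting orbits arriving along the $y$-axis (§3).
2. An explicit bifurcation in $\{x<0\}$ creates a copy of the circuit without touching the attractor. Every orbit that leaves the copy falls onto the attractor (§4).

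The intermediate Theorems 1.4, 1.5 and 3.1 of [BS] are bypassed rather than reproved, and no result of [BS] is used. Theorem 1 needs only textbook facts. Theorem 2 also uses two earlier results, stated in §5.

The tools in §2 are versions of known ideas, and we prove them. They are covering by discs [BS2], following a path of derivatives [G, BS1], and spreading an isotopy over the iterates of a homothety [BD1, BS1]. Making transitions affine is also standard [BD2].

## 2. Tools

Fix the data of Theorem 1, with $\mathcal N\subset\mathbf R$ open. Let $O$ be the set of periodic points of $S$, and let $\mathcal N_0\subset\mathcal N$ be a union of small disjoint open balls around them.

A diffeomorphism $g$ equal to $f$ outside a compact subset of $\mathcal N_0$ sends $A$, $R$ and each rectangle to the same sets as $f$ does. So if $d(f,g)<\alpha$, then $\mathbf R$ is a filtrating Markov partition for $g$, with the same cone field.

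Fix $\varepsilon'<\varepsilon$ larger than the diameters of the flexibility paths. Call such a $g$ *admissible* if $d(f,g)<\varepsilon'$ and $g$ has a circuit $S_g\subset\mathcal N$, $\delta$-similar to $S$, with the same periodic orbits, all having large stable manifolds. Put $W=\bigcup_{a\in O}W_a$.

### The attractor

Let $\Lambda=\Lambda_g=\bigcap_{n\ge0}g^n(A)$. It contains $W^u(O)$, and hence $S_g$. We use two facts.

**(A1)** A compact set disjoint from $\Lambda$ remains so after a $C^0$-small perturbation. Indeed, it is disjoint from some $g^n(A)$.

**(A2)** If $X$ is compact and its forward orbits converge to $\Lambda$, then $\Lambda\cup\bigcup_{i\ge0}g^i(X)$ is compact and has arbitrarily small neighbourhoods that are attracting regions.

For (A2), take $n$ large and then $k$ with $g^k(X)\subset\operatorname{int}g^n(A)$. Add to $g^n(A)$ small compact neighbourhoods of $g^{k-1}(X),\dots,X$, each mapped into the interior of the set chosen before it.

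**Lemma 4 (discs).** *Let $g$ be admissible. Let $\Omega$ be a relatively compact open subset of the surface $W^s(O)$, with $\partial\Omega\cap\Lambda=\emptyset$. Then $\Lambda\cap\Omega$ lies in the interior of a finite union $K\subset\Omega$ of disjoint closed $C^1$ discs.*

*Proof.* We have $W^s(O)\subset\operatorname{int}R$ and $\partial W\subset\partial A$. Hence $g(W)\subset\operatorname{int}W$, and after iterating we may assume $\overline\Omega\subset W$.

For $m\ge1$, the compact surface $\Sigma=g^{-m}(W)$ misses the lids, and its boundary misses $A$. Forward orbits of $\Sigma\cap A=\Sigma\cap\mathbf R$ stay in $\mathbf R$, and vectors tangent to $\Sigma$ are eventually contracted. So $\Sigma$ is transverse to $\mathcal C$.

In each rectangle $C$, the projection $\Sigma\cap C\to\mathbb D^2$ is therefore a local homeomorphism from a compact space, hence a finite trivial covering. Thus $W\cap g^m(A)=g^m(\Sigma\cap A)$ is a finite union of disjoint discs. These sets are neighbourhoods of $W\cap\Lambda$ in $W$ and decrease to it. For large $m$ they miss $\partial\Omega$. Keep the discs that lie in $\Omega$. ∎

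Compact parts of stable manifolds vary continuously, so the case $m=1$ of this argument shows that large stable manifolds persist. Hence admissibility survives sufficiently $C^1$-small perturbations in $\mathcal N_0$ that preserve the orbits of $O$.

### Coordinates

Extend $B_t$ to $TM|_O$ by $Df$ on $(E^s)^\perp$. This changes neither the diameter of the path nor the unstable multiplier.

We may assume that the eigenlines of the return map are constant for $t$ near $-1$. To see this, take $t_0$ close to $-1$. The stable return map $\Pi$ of $B_{t_0}$ at a point $a$ is close to a homothety $cI$. Precompose the factor of $B_{t_0}|E^s$ at $a$ with $\Pi^{-1}((1-s)\Pi+scI)$, for $0\le s\le1$. This short path can replace the part $t\le t_0$.

Transporting a continuous eigenbasis along the orbit now gives continuous families of bases $L_{t,a}:\mathbb R^3\to T_aM$ with
$$L_{t,f(a)}^{-1}B_tL_{t,a}=\Delta_t:=\operatorname{diag}(\nu_t,\lambda_t,\mu).$$
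Here $0<\lambda_t\le\nu_t<1<|\mu|$ for $t<1$, while $\nu_{-1}=\lambda_{-1}$ and $\nu_1=1$. These numbers are constant along each periodic orbit, except for the sign of $\mu$.

The *coordinates $L_t$* are the charts $\exp_a\circ L_{t,a}$. We allow the axes to be rescaled by positive factors that are constant along each orbit. We write $v=(w,z)=(x,y,z)$ and suppress $a$. Thus there is one copy of $\mathbb R^3$ for each $a\in O$, and the dynamics sends the copy at $a$ to the copy at $f(a)$. Constants such as $\lambda$ refer to the orbit near which we are working.

**Lemma 5 (changing the derivative).** *Let $s,t\in[-1,1)$. Let $g$ be admissible and equal to $\Delta_s$ near an orbit of $O$, in the coordinates $L_s$. Let $\tau$ be a smooth function on $\mathbb R^3$ with values between $s$ and $t$, equal to $t$ near $0$ and to $s$ outside a ball $\beta$, with $|v|\,|D\tau(v)|\le\eta$.*

*If $\eta$ and $\beta$ are small, there is an admissible $g'$ which, after a change of coordinates supported in $\beta$, equals $v\mapsto\Delta_{\tau(v)}v$ in $\beta$ and $g$ elsewhere. Near the orbit, the new coordinates are $L_t$.*

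Such functions exist for all $\eta$ and $\beta$: let $\tau$ vary slowly with $\log|v|$.

*Proof.* Approximate the path $(L,\Delta)$ between $s$ and $t$ by a smooth one with the same endpoints, keeping the first two basis vectors in $E^s$. Put
$$\Psi(v)=\Delta_{\tau(v)}v,\qquad \Phi(v)=L_s^{-1}L_{\tau(v)}v .$$
Their derivatives are $\Delta_\tau+O(\eta)$ and $L_s^{-1}L_\tau+O(\eta)$. So they are proper local diffeomorphisms of $\mathbb R^3$, hence diffeomorphisms. Extend them outside $\beta$ by $g$ and by the identity, and set $g'=\Phi\Psi\Phi^{-1}$.

Since $|\Psi(v)|$ is comparable to $|v|$, we have $\tau(\Psi v)=\tau(v)+O(\eta)$. By the chain rule, wherever $g'$ differs from $g$ its derivative is close to some $B_\tau$, while $Df$ is close to $B_0$. Thus $d(f,g')<\varepsilon'$.

Both $\Phi$ and $\Psi$ preserve the plane $z=0$. The map $\Psi$ contracts this plane and equals $g$ on the $z$-axis. For small $\beta$, the discs $W$ meet $\beta$ only in the plane, and the circuit meets it only in the plane and the axis. So $W$ remains a union of stable discs, and the circuit persists, changed only near $O$. ∎

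### Boxes and sorting

Suppose that $g$ is admissible and equal to $\Delta_t$ near $O$. A *box* is a small cylinder around each point of $O$, rescaled to be
$$U=\{|w|\le1,\ |z|\le1\},$$
whose boundary misses the circuit. "Small" means the following.

- $g=\Delta_t$ near $U$, and $g^{-1}(U)\cup U\cup g(U)$ lies in the chart and in $\mathcal N_0$.
- Each connecting orbit leaves $U$ exactly once, along the $z$-axis, and enters it exactly once, in the plane $z=0$.
- On $U$, the cone field contains $\partial_z$ and meets the horizontal planes only at $0$.

The last condition can be met because $E^u$ is interior to $\mathcal C$ and $E^s\cap\mathcal C=\{0\}$ at $O$.

Let $e_j=(0,z_j)$ be the first point of the $j$-th connecting orbit outside $U$, so that $1<|z_j|<|\mu|$. A *transition* is an iterate $g^m$, $m>0$, near $e_j$, with $g^m(e_j)\in U$. It is *split* if it has the form
$$(w,z)\mapsto\big(T_j(w),\ \mathrm{const}\cdot(z-z_j)\big)$$
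with $T_j$ smooth. If the transitions are split, so are those of any smaller box.

When $t=-1$ we write $g(w,z)=(Hw,\mu z)$, where $Hw=\lambda w$.

**Lemma 6 (sorting).** *Let $U$ be a box with $t=-1$. Let $\Omega\subset\{0<|w|<1\}$ be an open set with pairwise disjoint $H$-iterates. Let $h$ be a smooth diffeomorphism of $\Omega$, isotopic to the identity with compact support.*

*There are an integer $N$ and an arbitrarily $C^1$-small perturbation $g'=g\circ\xi$ such that*
$$g'^N(w,z)=(H^Nh(w),\mu^Nz)\qquad\text{for }w\in\Omega\text{ and small }|z|.$$
*The map $\xi$ preserves $z$, has compact support in $\bigcup_{0\le k<N}H^k\Omega\times(-1,1)$, and preserves each of these $N$ sets.*

*Proof.* Subdivide the isotopy to write $h=h_{N-1}\cdots h_0$, with each $h_k$ as $C^1$-close to the identity as we like. Fix a bump function $\chi$ supported in $(-1,1)$ and equal to $1$ near $0$. For $w\in H^k\Omega$ put
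$$\xi(w,z)=\big(w+\chi(z)(H^kh_kH^{-k}w-w),\ z\big).$$
Conjugation by a contracting homothety does not increase the $C^1$ distance to the identity, so $\xi$ is close to the identity. The formula for $g'^N$ follows by telescoping. ∎

We obtain $h$ from the *disc theorem* [H, Chapter 8, §3]. Two smooth embeddings of a finite disjoint union of closed discs in a connected open planar set, with the same orientation on each disc, differ by a compactly supported isotopy. In the plane $z=0$, the discs of Lemma 4 can be made smooth by enlarging them slightly.

## 3. Moving the circuit to the edge of the attractor

**Proposition 7.** *For every $t\in(-1,1)$ there is an admissible $f_1$ with a box $U$ in which $f_1=\Delta_t=\operatorname{diag}(\nu,\lambda,\mu)$, with split transitions, such that:*

**(a)** *The $j$-th connecting orbit enters $U$ at a point $(0,y_j,0)$ with $\lambda<y_j<1$. For the transition to this point, the first coordinate of $T_j(x,y)$ is $\kappa_j(x,y)\,(x+y)$, with $\kappa_j$ continuous and positive.*

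**(b)** *Every point of $\Lambda\cap U$ either has $x>0$ and $y>0$, or lies on the vertical segment through a point of $S_{f_1}\cap U$.*

*Proof.* We make finitely many admissible perturbations. The letters $g$ and $\Lambda$ always refer to the current map.

**Step 1: a homothety with split transitions.** By a small perturbation, make $g=\Delta_0$ near $O$. Then use Lemma 5 to make $g=\Delta_{-1}$ near $O$.

On each connecting orbit take $v^-$ far in the past and $v^+=g^m(v^-)$ far in the future. The circuit is a hyperbolic set, so its splitting at $v^\pm$ is close to the horizontal–vertical splitting. Compose $g$ with diffeomorphisms close to the identity that fix $v^\pm$ and are supported in tiny balls around them, so that $Dg^m(v^-)$ preserves the horizontal and the vertical. One more small perturbation makes $g^m$ affine near $v^-$. A box that avoids these perturbations has split transitions.

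**Step 2: sorting the attractor into a cone.** For large $n$, the discs $g^n(W)$ lie in $\{|w|<1,\ z=0\}$. The set
$$\mathcal A=\operatorname{int}g^n(W)\setminus g^{n+1}(W)$$
consists of one open annulus around the origin in each plane. Its $H$-iterates are disjoint, and their closures cover the punctured planes. Its boundary misses $\Lambda$, because $\partial W\subset\partial A$.

Each annulus meets the positive $y$-axis. In each, choose an open round disc centred on that axis, with closure in $\mathcal A\cap\{|x|<y\}$. Let $\Omega$ be the union of these discs, and put
$$\hat\Omega=\bigcup_{k\in\mathbb Z}H^k\Omega\subset\{|x|<y\}.$$

Cover $\Lambda\cap\mathcal A$ by discs $K\subset\mathcal A$, using Lemma 4. Choose $h$ with $h(K)\subset\Omega$, and apply Lemma 6 to $\mathcal A$ and $h$. By compactness and (A1), all points of the new attractor with $w\in\overline{\mathcal A}$ and $|z|$ small have $w\in K$.

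A point of $\Lambda\cap U$ with $w\ne0$ very small is a high iterate of such a point. It therefore has $w\in\hat\Omega$. After narrowing the box in the $w$ direction and rescaling, $g$ is again linear on $U$, the transitions are still split, and
$$(w,z)\in\Lambda\cap(U\cup g(U)),\ w\ne0\quad\Longrightarrow\quad w\in\hat\Omega. \tag{1}$$
Smoothing the curves $H^k(\partial\mathcal A)$ gives arbitrarily small closed discs around $0$ whose boundaries miss $\hat\Omega$.

**Step 3: sorting inside the cone.** Replace $\Omega$ by an iterate contained in $\{|w|<\lambda\}$. By (1), each connecting orbit passes through $\Omega\times\{0\}$. Consider the transition from $e_j$ to that point.

Choose small neighbourhoods $V_j=D_j\times J_j\subset g(U)$ of the $e_j$ on which these transitions are split, with $D_j$ a closed disc and $\partial D_j\cap\hat\Omega=\emptyset$. We may assume that the discs $T_j(D_j)\subset\Omega$ are disjoint. We may also assume that, until it arrives over $\Omega$, the orbit of $V_j$ avoids the closure of $\bigcup_{k\ge0}H^k\Omega\times[-1,1]$. The perturbations below then leave these transitions unchanged.

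By (1) and invariance, the curves $T_j(\partial D_j)\times\{0\}$ miss $\Lambda$. Apply Lemma 4 to $\Omega\setminus\bigcup_jT_j(D_j)$, obtaining a new union of discs $K$. For some $\zeta>0$, so small that the image of each $J_j$ contains $[-\zeta,\zeta]$, every point of $\Lambda\cap U$ satisfies
$$\begin{aligned}|w|\ge\lambda\ &\Longrightarrow\ w\in\hat\Omega,\\ w\in\overline\Omega,\ |z|\le\zeta\ &\Longrightarrow\ w\in\operatorname{int}\Big(K\cup\bigcup_jT_j(D_j)\Big).\end{aligned} \tag{2}$$
By (A1), these statements survive all sufficiently $C^0$-small perturbations.

The disc theorem gives $h$, supported in $\Omega$, such that
$$h(K)\subset\{x>0\},\qquad hT_j(x,y)=\big(c(x+y),\ c_j\pm c(x-y)\big)\ \text{ on }D_j. \tag{3}$$
Here the $(0,c_j)$ are distinct points of $\Omega$, the number $c\in(0,1)$ is small, and the signs are dictated by orientation. Apply Lemma 6 to $\Omega$ and $h$. This perturbation keeps points of $U$ over $\hat\Omega$ over $\hat\Omega$, however many iterates it uses.

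Next apply Lemma 5 at every orbit of $O$, from $-1$ to $t$, and work in the new coordinates. Take $\beta$ so small that an orbit entering $U$ over $\hat\Omega$ can reach $\beta$ only after crossing $\Omega$ at height $|z|\le\zeta$ and undergoing all $N$ steps of the formula in Lemma 6. From then on, while it remains in $U$, each iterate multiplies $x$ and $y$ by factors in $(0,1)$.

We choose $\tau$ as follows. Let $\|v\|$ be a positively homogeneous function of degree one, smooth and positive away from $0$, equal to $|w|$ near the plane $z=0$ and to $|z|$ on the axis. Fix $\theta_0>1$ smaller than all $|z_j|$ and $|\mu|$. Let $\tau$ be a function of $\|v\|$ that varies only in a long sequence of consecutive shells
$$|\mu|^{-i}<\|v\|<\theta_0|\mu|^{-i},$$
by equal amounts and with the same rescaled profile. With enough shells, $|v||D\tau|$ is as small as required.

**Step 4: the attractor lies on one side.** Let $v\in\Lambda\cap g(U)$ have $w\ne0$. Follow its orbit backwards in $U$ until it reaches a point with $|w|>\lambda$. By (2), that point lies over $\hat\Omega$. If this piece of orbit misses $\beta$, it stays over $\hat\Omega$. Otherwise it has been sorted according to (2) and (3). So one of the following holds:

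1. $v\notin\beta$ and $|x|<y$;
2. $x>0$ and $y>0$;
3. $y>0$, and $v$ comes through the $j$-th transition from a point $v'\in\Lambda\cap V_j$, with $x=c'(x'+y')$ for some $c'\in(0,1)$.

Let $m$ be the minimum of $x+y$ on the compact set $\Lambda\cap g(U)$. If $m<0$, a minimizing point must be in case 3. Then
$$m=x+y>x=c'(x'+y')\ge c'm>m,$$
a contradiction. So $x+y\ge0$ on $\Lambda\cap g(U)$, and $x\ge0$ in case 3.

It follows that $x+y>0$ in all three cases. Applying this to $v'$ shows that, in case 3, $x=0$ only if $w'=0$.

**Step 5: the final box.** Take a box of height $|\mu|^{-k}$ inside the region where $\tau=t$. Its exit points are $g^{-k}(e_j)$.

Near $g^{-i}(e_j)$ the function $\tau$ is constant, with a value depending only on $i$ and on the periodic orbit. So near $g^{-k}(e_j)$ the map $g^k$ is linear, with horizontal part $(x,y)\mapsto(\rho_1x,\rho_2y)$. The positive numbers $\rho_1,\rho_2$ are the same for all $j$ leaving a given periodic orbit. Use $\rho_1x$ and $\rho_2y$, up to a common factor, as the horizontal coordinates of the new box.

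Near the arriving part of a connecting orbit, both the sorting and $\tau$ are independent of $z$. Hence the new transitions are split, and (3) gives (a).

By Step 4, (b) remains to be checked only in case 3 with $v'=(0,z')$. As $|w|\to0$, the number of iterates from $v'$ to $v$ tends to infinity, which forces $z'\to z_j$. Since the transitions are split, $v$ then has the same horizontal position as the corresponding iterate of $e_j$. So (b) holds once the box is narrow enough. ∎

## 4. Proof of Theorem 1

Take $t$ close to $1$, so that in particular $\nu>2/3$, and apply Proposition 7. From now on $\Lambda$ denotes the attractor of $f_1$.

### 4.1. Preparation

Narrowing $U$ to $|w|\le\lambda^k$ and rescaling preserves (a) and (b). For large $k$, the interval $J_j$ around $z_j$ that the transition in (a) maps onto $[-1,1]$ is as short as we like. So there are disjoint cylinders $V_j=D_j\times J_j\subset\operatorname{int}f_1(U)$ around the $e_j$ on which this transition $f_1^{m_j}$ is split and satisfies (a), with
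$$f_1^{m_j}(V_j)=T_j(D_j)\times[-1,1]\subset U,\qquad f_1^i(V_j)\subset\mathcal N\setminus U\quad(0\le i<m_j).$$

Apply (b) on the compact set $\overline{U\setminus f_1(U)}$. If $A_1$ is a sufficiently high $f_1$-iterate of $A$, then
$$\text{every point of }A_1\cap U\setminus f_1(U)\text{ has }y>0,\text{ and has }x>0\text{ or lies in some }f_1^{m_j}(V_j). \tag{4}$$

Choose $\theta<1$ so close to $1$ that $\theta|\mu|>1$, every $y_j<\theta$, and $|z|<\theta|\mu|$ on every $J_j$. Put $\sigma=(1-\theta)/2$.

To each periodic orbit attach a large integer $n$ and the number
$$r=\lambda^{n+1}.$$
We let these numbers tend to $0$ with bounded ratios between different orbits. The notation $o(1)$ refers to this limit.

By (a), there is $b\in(0,\frac12)$, independent of $r$, such that
$$T_j\text{ sends }D_j\cap\{-2r\le x+y\le-\sigma r\}\text{ into }\{-r/b\le x\le-br\}. \tag{5}$$
On each side, $r$ is the number attached to the corresponding orbit.

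### 4.2. The bifurcation

Choose a smooth function $u:\mathbb R\to[0,1]$, compactly supported in $(-\infty,0)$, such that
$$|u'|\le2,\qquad u=1\text{ near }-1,\qquad u(s)>-s\ \text{ for }-1<s\le-b.$$
Then $\varphi(s)=\nu s-(1-\nu)u(s)$ is an increasing diffeomorphism with $\varphi(-1)=-1$ and $\varphi'(-1)=\nu$. Since
$$\varphi(s)-s=-(1-\nu)(s+u(s)),$$
it moves every other point of $(-\infty,-b]$ strictly towards $-1$.

Let $\chi$ be a bump function supported in $(-1,1)$ and equal to $1$ on $[-\theta,\theta]$. Define $g=f_1$ outside $U$, and in $U$ put
$$g(x,y,z)=\big(\nu x-(1-\nu)\,r\,u(x/r)\,\chi(y)\chi(z),\ \lambda y,\ \mu z\big). \tag{6}$$

For small $r$ this is a diffeomorphism, with $g(U)=f_1(U)$ and $g(A_1)\subset A_1$. It preserves the signs of $x$ and $y$ in $U$. It differs from $f_1$ only on a compact subset of $U\cap\{x<0\}$, which misses $\Lambda$. So $\Lambda$ is also the attractor of an attracting region of $g$, and (A2) applies to it.

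Where $|y|,|z|\le\theta$, we have $g(w,z)=(G(w),\mu z)$ with
$$G(x,y)=(r\varphi(x/r),\lambda y).$$

Let $E$ be the closed ellipse with centre $(-r,0)$, semi-axis $\sigma r$ in the $x$ direction and semi-axis $\theta r/\lambda$ in the $y$ direction. The map $G$ sends $E$, and every smaller concentric homothetic ellipse, into its own interior. All these points converge to $(-r,0)$. On $G(E)$ we have $-2r\le x+y\le-\sigma r$.

For $w\in E$, write $w_k=(X_k,Y_k)=G^kT_jG(w)$. We claim that, for small $r$,
$$X_k+Y_k>0\ \ (0\le k\le n),\qquad w_k\notin E\ \ (0\le k<n),\qquad w_n\in\operatorname{int}E. \tag{7}$$

Indeed, (5) shows that $|X_k|\le r/b$ and that $X_k/r\to-1$ as $k\to\infty$, uniformly in $w$ and $r$. Also $0<Y_k<\theta$, and
$$Y_k/r=\lambda^{k-n-1}(y_j+o(1)).$$
For $k\le n/2$, the ratio $Y_k/r$ is arbitrarily large. For $n/2\le k\le n$, we have $X_k/r=-1+o(1)$. All of (7) now follows from $\lambda<y_j<\theta$.

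### 4.3. Which orbits return

Put $P=E\times[-\theta,\theta]$, with one copy for each $a\in O$. The $z$-axis of $U$ lies in $\Lambda$, so $P\subset A_1$ for small $r$.

Let $l_j=1+m_j+n$, where $n$ belongs to the orbit of arrival. Consider the itinerary consisting of one step in $U$, the $j$-th transition, and $n$ steps in $U$. Let $I_j\subset I_j^+$ be the intervals of heights that it sends onto $[-\theta,\theta]$ and $[-1,1]$, respectively.

Since $\mu I_j^+\subset J_j$, the sets $E\times I_j^+$ are disjoint and lie in $\{\theta/|\mu|<|z|<\theta\}$. On $E\times I_j^+$, the map $g^{l_j}$ is a product with horizontal part $w\mapsto w_n$. By (7), the intermediate images miss $P$.

**Lemma 8.** *Let $v\in P$ have $|\mu z|>\theta$ and lie in no $E\times I_j$. Then its forward orbit never returns to $P$, and it converges to $\Lambda$.*

*Proof.* Call a point of $A_1\cap g(U)\setminus U$ *lost* if it lies in no $V_j$ or has $x+y>0$.

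Suppose that the orbit of a lost point enters $U$ again. If it enters in $g^{m_j}(V_j)$, then the lost point was in $V_j$, so it had $x+y>0$. Hence (4) and (a) show that the orbit enters with $x,y>0$ in every case. These signs persist in $U$, so its next exit point, if there is one, is lost too.

By induction, the orbit of a lost point never meets $U\cap\{x\le0\}$. It therefore misses $P$. It is also an $f_1$-orbit in $A_1$, so it converges to $\Lambda$.

It remains to show that $v$ reaches a lost point before returning to $P$. Observe that a point of $A_1\cap U$ with $|z|>\theta$ leaves $U$ without meeting $P$, at height greater than $\theta|\mu|$. Its exit point is thus lost.

This settles the case $g(v)\in U$. Otherwise $g(v)$ is lost or lies in some $V_j$. In the latter case, the orbit enters $U$ at $w_0$ and follows $w_1,w_2,\dots$ until the first index $k$ at which $|z|>\theta$. We have $k\le n$, because $v\notin E\times I_j$. By (7), the orbit has not met $P$, and now has $x+y>0$. Either it has just left $U$ and is lost, or the observation applies. ∎

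### 4.4. The new Markov partition

Choose concentric ellipses $E_0\Subset E_1\Subset\cdots$ inside $E$ and homothetic to it. Take $E_0$ so close to $E$ that its interior contains all the points $w_n$ of (7). Choose closed intervals
$$I_j^+\supset I_{j,1}\Supset I_{j,2}\Supset\dots\Supset I_{j,l_j}=I_j .$$
Let $\mathbf R'\subset\mathcal N$ be the union of the rectangles
$$P_0=E_0\times[-\theta,\theta]\ \ (\text{one for each }a\in O),\qquad P_{j,k}=g^k(E_k\times I_{j,k})\ \ (0<k<l_j).$$
A point of $P_{j,k}$ was last in $P$ exactly $k$ steps earlier, and was then in $E\times I_j^+$. So the rectangles are disjoint.

**The Markov property.** Consider the pieces
$$E_0\times[-\theta/|\mu|,\theta/|\mu|]\qquad\text{and}\qquad g^k(E_k\times I_{j,k+1})\quad(0\le k<l_j). \tag{8}$$
Each piece lies in a rectangle and misses its lids. Its image is a vertical subrectangle of the next rectangle.

*Every other point of $\mathbf R'$ leaves $\mathbf R'$ at once, never returns, and converges to $\Lambda$.* To see this, write the point as $g^k(v)$, where $v$ is its last visit to $P$ and $k\ge0$. Then $v$ has $|\mu z|>\theta$ and lies in no $E\times I_{j,i}$ with $i>k$. By Lemma 8, it never returns to $P$ and converges to $\Lambda$. If $g^i(v)\in P_{j,i'}$ for some $i>k$, comparing last visits to $P$ gives $i'=i$ and $v\in E\times I_{j,i}$, a contradiction.

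So (8) lists all of $\mathbf R'\cap g^{-1}(\mathbf R')$, which proves the Markov property. The graph of $\mathbf R'$ consists of a cycle for each periodic orbit and a path for each connecting orbit. Hence $\mathbf R'$ is c-transitive.

**The filtration.** Let $X=g(\mathbf R')\setminus\operatorname{int}\mathbf R'$, and let $X'$ be the union of $X$ and the lids. The set $X$ misses the sides and meets $\mathbf R'$ only in the lids. By the previous paragraph, all orbits of $X'$ converge to $\Lambda$. Moreover, the sets
$$Z=\Lambda\cup\bigcup_{i\ge0}g^i(X)\ \subset\ Z'=\Lambda\cup\bigcup_{i\ge0}g^i(X')$$
are such that $Z$ misses the sides and $Z'$ misses $g^{-1}(\mathbf R')$.

By (A2), they have attracting neighbourhoods $Y\subset\operatorname{int}Y'$ with the same two properties. Put
$$A'=\mathbf R'\cup Y,\qquad R'=\mathbf R'\cup(M\setminus\operatorname{int}Y').$$
Then
$$g(A')\subset\operatorname{int}\mathbf R'\cup\operatorname{int}Y,\qquad g^{-1}(R')\subset M\setminus Y',\qquad A'\cap R'=\mathbf R'.$$
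So $A'$ is attracting and $R'$ is repelling. Near the sides $A'$ coincides with $\mathbf R'$, and near the lids $R'$ does. Hence the sides lie in $\partial A'$ and the lids in $\partial R'$.

### 4.5. Conclusion

**The circuit.** The points $(-r,0,0)$ are periodic, with derivative $\Delta_t$ and with large stable manifolds $E_0\times\{0\}$. The orbit of $(-r,0,z_j/\mu)$ comes from one of these periodic orbits along a vertical line. It runs through the $P_{j,k}$ and lands transversally in $E_0\times\{0\}$.

These orbits form a circuit $S_g\subset\mathbf R'$. Corresponding orbits of $S_g$ and $S_{f_1}$ are $o(1)$-close, uniformly in time. So $S_g$ is $\delta$-similar to $S$.

**The size of the perturbation.** By (6), $Dg-Df_1=\operatorname{diag}(e,0,0)+O(r)$ with $|e|\le2(1-\nu)$. A diagonal matrix is unaffected by rescaling the axes, and the unscaled bases $L_t$ form a compact family. Therefore
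$$d(g,f_1)\le C(1-\nu)+o(1),$$
with $C$ independent of $t$. Choosing $t$ close enough to $1$, and then $r$ small, gives $d(f,g)<\varepsilon$.

**Flexibility.** Conjugate $g$, $S_g$ and $\mathbf R'$ by a diffeomorphism supported in $U$, $o(1)$-close to the identity in $C^1$, and equal to the translation by $(r,0,0)$ near $P$. Everything above is preserved. The periodic points are now exactly those of $S$, and the derivative along them is $B_t$. Reparametrizing the flexibility paths shows that they are $\varepsilon$-flexible.

**The cone field.** Since $\mathbf R'\subset\mathbf R$, the field $\mathcal C$ is strictly invariant and expanded on $\mathbf R'$ for every map $(\alpha-\varepsilon)$-close to $g$. It is vertical on $P_0$ by the definition of a box.

The vertical lines of $P_{j,k}$ are forward images of vertical lines in $U$, so they are tangent to $\mathcal C$. Its horizontal discs are mapped by $g^{l_j-k}$ into horizontal planes of $U$, up to the $o(1)$ conjugacy. By invariance, their tangent planes meet $\mathcal C$ only at $0$. Thus $\mathcal C$ is vertical on $\mathbf R'$, and Theorem 1 is proved. ∎

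## 5. Virality and aperiodic classes

We use two earlier results. The first is also an input to the proof in [BS]. Neither concerns ejection.

**Abundance of flexible points** ([BS2, Lemma 3.8], based on [BS1]). *Suppose that $C(p)$ satisfies $(\ell)$, in a filtrating Markov partition $\mathbf R$, throughout an open set $\mathcal U\subset\mathrm{Diff}^1(M)$. For every $\varepsilon>0$, an open and dense set of maps in $\mathcal U$ have an $\varepsilon$-flexible orbit that has a large stable manifold and is homoclinically related to $p$.*

**Stabilization of cycles** ([BDK, Theorem 1]). *Suppose that two saddles whose indices differ by one form a heterodimensional cycle, and that one of them has a non-trivial homoclinic class. Then, after an arbitrarily small $C^1$ perturbation, their continuations lie in basic sets that form a robust heterodimensional cycle.*

*Proof of Theorem 2.* Filtrating Markov partitions persist under small perturbations [BS2, §2.3]. So do large stable manifolds, homoclinic relations, non-real eigenvalues and robust cycles. Hence $(\ell)$ is robust.

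We may assume that $V$ is open. Take an arbitrarily small open neighbourhood $\mathcal U$ of $f$ and $\alpha>0$ such that, throughout $\mathcal U$, condition $(\ell)$ holds, $\mathbf R$ is $\alpha$-robust, and $C(p)\subset V$. The last requirement uses the upper semicontinuity of chain recurrence classes.

By Baire's theorem, some $f_0\in\mathcal U$ satisfies the conclusion of the abundance theorem for all $\varepsilon=1/k$. A given hyperbolic orbit cannot be $1/k$-flexible for all $k$. So, for each $\varepsilon$, the map $f_0$ has infinitely many such $\varepsilon$-flexible orbits.

Fix $\varepsilon$ such that $3\varepsilon<\alpha$ and the $3\varepsilon$-ball around $f_0$ lies in $\mathcal U$. Choose three of these orbits, $q_0,q_1,q_2$, different from the orbit of $p$. Join them in a circuit $S\subset C(p)$ with edges
$$q_1\rightleftarrows q_0\rightleftarrows q_2.$$
Apply Theorem 1 with $\overline{\mathcal N}\subset V\setminus\mathcal O(p)$, obtaining $\mathbf R'$. Then apply Proposition 7 to the new circuit in $\mathbf R'$, with $t$ close to $1$. We make two more local changes.

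*At $q_1$.* Use Lemma 5 to make the stable return map a homothety. Then compose with an arbitrarily small local rotation. Now $q_1$ has non-real stable eigenvalues and is still homoclinically related to $q_0$.

*At $q_2$.* Replace the first coordinate $\nu x$ of the map by
$$\big(\nu+2(1-\nu)\chi(v/\rho)\big)\,x,$$
where $\chi$ is a fixed bump function in the unscaled coordinates $L_t$, with $\chi(0)=1$, and $\rho$ is small. This perturbation has size $O(1-\nu)$ and gives $q_2$ stable index 1. It does not change the map on the plane $x=0$. By Proposition 7(a), that plane contains both connecting orbits near $q_2$. So $q_0$ and $q_2$ now form a heterodimensional cycle.

The homoclinic class of $q_0$ is non-trivial, so an arbitrarily small perturbation stabilizes this cycle. The resulting map $g$ is within $3\varepsilon$ of $f_0$. The set $\mathbf R'$ is still a filtrating Markov partition, in which $q_0$ has a large stable manifold. Hence $C(q_0;g)$ satisfies $(\ell)$. It lies in $\mathbf R'\subset V$, which does not contain the continuation of $p$. ∎

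*Proof of Corollary 3.* This is the standard consequence of virality [Bo, BCDG]. Let $\mathcal U$ be the given open set. We construct successively finer families $\mathcal F_n$ of disjoint open sets, each family having dense union in $\mathcal U$.

Each member of $\mathcal F_n$ carries $2^n$ disjoint compact sets. For all its maps, these sets are filtrating and each contains a class satisfying $(\ell)$. Each set of level $n$ contains two of level $n+1$.

For the inductive step, apply Theorem 2 to each of the $2^n$ classes. Separate the resulting classes by small filtrating neighbourhoods, which exist by Conley theory and persist. Then take a maximal disjoint family of the open sets of maps obtained in this way.

A generic map in $\mathcal U$ thus has an infinite binary tree of nested filtrating sets. The intersection along each branch contains a chain recurrent point, and hence its whole class. Different branches give different classes. By the Kupka–Smale theorem, a generic map has only countably many periodic points. So uncountably many of these classes are aperiodic. ∎
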